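# Global phase diagram and equilibrium reentrance in spin-string and spin-membrane models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an elastic string or membrane coupled to antiferromagnetic Ising spins, a model for buckling in suspended graphene. Its phase diagram has been known from local expansions and numerical solutions in one dimension, and from simulations in two. We prove that a single line separates buckled from flat equilibrium states. This holds on the honeycomb lattice and on hypercubic lattices of any dimension, for samples of any shape. The transition is continuous at high temperature and of first order in an explicit range of low temperatures. The line is reentrant: for an interval of couplings, heating buckles a flat membrane in equilibrium, without any metastable state. The main tool is a lower bound on the cost of magnetizing a bipartite antiferromagnet. For the string, we count the buckled states at all parameter values and obtain the coexistence and spinodal lines exactly.

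## I. Introduction

Suspended graphene is rippled [1], and local heating with a scanning tunneling microscope can turn a rippled sheet into a buckled one [2]. Spin-string and spin-membrane models describe this effect by attaching an Ising pseudo-spin to each atom of a harmonic lattice [3–6]. The elastic modes mediate a long-range ferromagnetic interaction, which competes with a nearest-neighbor antiferromagnetic coupling $\kappa$. Buckling on heating has been attributed to the loss of stability of a metastable flat state [5,6].

Ruiz-García, Bonilla and Prados [6] gave the most detailed phase diagram, for the string. They found the line $\kappa_b(\theta)$ where the flat profile loses stability at temperature $\theta$, a tricritical point on it, and the zero-temperature solutions. Their coexistence line $\kappa_t(\theta)$ and spinodal line $\kappa_M(\theta)$ are analytical only near the tricritical point and at $\theta=0$. Elsewhere these lines, and the number of phases, come from numerical solutions. For the honeycomb membrane, the phase diagram at $\kappa>0$ rests on simulations [4,5].

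A rotationally invariant variant has also been studied, with analytical results on the honeycomb lattice at zero coupling and in the low temperature limit [7]. Its profiles are homogeneous, as in the models with an infinite-range ferromagnetic term of Nagle and Kardar [8,9]. On a Cayley tree, such a model can have two thermal transitions [10].

Here we establish the global phase diagram. For membranes, we prove that there is one transition line, determine its order at high and low temperatures, and show that it is reentrant. For the string, we prove the whole diagram of Ref. [6] and compute the reentrance coefficient.

The obstacle in two or more dimensions is that the Ising model in a field is unsolved. We get around it with a differential inequality in the coupling, which we deduce from a correlation inequality of Ding, Song and Sun [11]. It is a counterpart, for antiferromagnets, of the Bethe-type bounds known for ferromagnets [12]. For the string we use the method of Korman, Li, Ouyang and Shi [13] for convex-concave nonlinearities.

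Section II introduces the model and its continuum limit, and Sec. III states the results. Section IV treats the transition line of the membrane, Sec. V the bifurcation diagram of the string, and Sec. VI low temperatures. Section VII contains the conclusions. Two technical arguments are left to the appendices.

## II. Continuum limit of the spin-membrane model

Let $\mathcal L$ be $\mathbb Z^d$, $d\ge1$, or the honeycomb lattice ($d=2$), with coordination number $z$. The sample is $\Lambda=\mathcal L\cap N\Omega$, where $\Omega\subset\mathbb R^d$ is a bounded, connected Lipschitz domain of unit volume. The Hamiltonian is

$$
\mathcal H=\sum_i\Big(\frac{p_i^2}{2m}-fu_i\sigma_i\Big)+\sum_{\langle ij\rangle}\Big[\frac k2(u_i-u_j)^2+J\sigma_i\sigma_j\Big],\tag{1}
$$

with $\sigma_i=\pm1$ in $\Lambda$ and $u_i=p_i=\sigma_i=0$ outside. Define the matrix $A_N$ by $u\cdot A_Nu=\sum_{\langle ij\rangle}(u_i-u_j)^2$, and let $a_N$ be its lowest eigenvalue. We measure energies in units of $T_0=f^2/(ka_N)$ and displacements in units of $T_0/f$, and put

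$$
\kappa=J/T_0\ge0,\qquad \theta=T/T_0,\qquad K=\kappa/\theta .
$$

The chain gives the string of Ref. [6], and the honeycomb lattice gives the membrane of Ref. [5].

### A. Free energy functionals

The spins enter through the excess pressure of the antiferromagnet and its Legendre transform,

$$
P(h,K)=\lim\frac1{|\Lambda|}\ln\frac{Z_\Lambda(h,K)}{Z_\Lambda(0,K)},\qquad I(\mu,K)=\sup_h\,[h\mu-P(h,K)],\tag{2}
$$

where $Z_\Lambda=\sum_\sigma\exp(h\sum\sigma_i-K\sum\sigma_i\sigma_j)$. The limit is uniform in $h$ and independent of the boundary conditions. Both functions are even and convex in their first argument, and vanish when it is zero. Moreover, $P$ is 1-Lipschitz in $h$ and continuous in $K$, and $I$ is finite exactly for $|\mu|\le1$. Since $P(h,0)=\ln\cosh h$, we have $I(\mu,0)>\mu^2/2$ for $\mu\neq0$.

Let $\lambda_1$ be the lowest Dirichlet eigenvalue of $-\Delta$ in $\Omega$, and let $\langle\cdot,\cdot\rangle$ be the $L^2(\Omega)$ product. Put

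$$
D[u]=\frac1{2\lambda_1}\int|\nabla u|^2,\qquad G=\lambda_1(-\Delta)^{-1}.
$$

Then $D[u]\ge\frac12\int u^2$ and $\langle\mu,G\mu\rangle\le\int\mu^2$. The free energy of a profile $u\in H_0^1(\Omega)$, relative to the flat one, is

$$
\Delta F[u]=D[u]-\theta\int P(u/\theta,K).\tag{3}
$$

It is coercive and weakly lower semicontinuous, so it has minimizers. We call them *equilibrium profiles*. The following proposition, proved in Appendix A, justifies the name.

**Proposition 1.** *As $N\to\infty$, the free energy per site of (1), relative to that of the uncoupled system, tends to $\min\Delta F$. The $L^2$ distance between the displacement field and the set of equilibrium profiles tends to zero in probability.*

### B. Magnetization profiles

Minimizing $D[u]-\langle u,\mu\rangle+\theta\int I(\mu,K)$ over $\mu$ gives (3). Minimizing it over $u$ gives $u=G\mu$ and

$$
\Phi[\mu]=\theta\int I(\mu,K)-\tfrac12\langle\mu,G\mu\rangle,\qquad|\mu|\le1 .\tag{4}
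$$

Hence $\min\Phi=\min\Delta F$, and the equilibrium profiles are $G\mu$ with $\mu$ a minimizer of $\Phi$. They belong to the set $\mathcal C=\{G\mu:|\mu|\le1\}$, which is compact in $H_0^1$.

The kernel of $G$ is positive, so $\Phi[|\mu|]<\Phi[\mu]$ if $\mu$ takes both signs. Therefore an equilibrium profile is either zero (*flat*) or of one strict sign throughout $\Omega$ (*buckled*). The order parameter is $M=|\int\mu|$.

## III. Results: Phase diagram

### A. Membranes

The shape of the sample enters our bounds through one number, $0<\gamma\le1/2$:

$$
\gamma=\sup_{0\ne|\mu|\le1}\frac{\langle\mu,G\mu\rangle}{2\int|\mu|},\qquad\kappa_0=\frac\gamma z .\tag{5}
$$

For $\theta<1$ we also define

$$
\kappa_B(\theta)=\frac\theta2\ln\Big[1+\frac{2(1-\theta)}{z\theta}\Big].\tag{6}
$$

**Theorem 1.** *For every $\mathcal L$ and $\Omega$ as above, there is a locally Lipschitz function $\kappa_t$ on $(0,1)$, with $0<\kappa_t(\theta)\le(1-\theta)/z$, that has the following properties.*

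*(a) All equilibrium profiles are buckled if $\kappa<\kappa_t(\theta)$. The flat profile is the only one if $\kappa>\kappa_t(\theta)$ or $\theta\ge1$.*

*(b) There is $\theta_1<1$, depending only on $\mathcal L$, such that the transition is continuous for $\theta_1<\theta<1$. In this range $\kappa_t$ solves $\theta=\chi(\kappa_t/\theta)$, where $\chi(K)=\partial_h^2P(0,K)$.*

*(c) The flat profile is a strict local minimizer of $\Delta F$ whenever $\kappa>\kappa_B(\theta)$. Suppose that*

$$
z\kappa_B+\theta\ln\big(1+e^{-2\kappa_B/\theta}\big)<\gamma,\tag{7}
$$

*which is true for all small $\theta$. Then $\kappa_B<\kappa_t$ and the transition is of first order: flat and buckled equilibrium profiles coexist at $\kappa_t$, and $M$ jumps there. For a circular honeycomb membrane, (7) holds for all $\theta\le1/5$.*

*(d) There is $C>0$ such that, for all small $\theta$,*

$$
\kappa_0+C\theta^2\le\kappa_t(\theta)\le\kappa_0+\frac{\theta}{2z}+\frac\theta2\ln\frac3\theta .\tag{8}
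$$

By (8), $\kappa_t$ tends to $\kappa_0$ as $\theta\to0$, and $\sup\kappa_t>\kappa_0$. Fix any $\kappa$ with $\kappa_0<\kappa<\sup\kappa_t$. The *equilibrium* state is then flat at low temperature, buckled at some intermediate temperatures, and flat again for $\theta>1-z\kappa$. If $\kappa$ is close to $\kappa_0$, the first buckling on heating occurs at $\theta\le\sqrt{(\kappa-\kappa_0)/C}$, and it is of first order by (c).

### B. The string

For $\mathcal L=\mathbb Z$ and $\Omega=(0,1)$, the line (6) is the bifurcation line $\kappa_b(\theta)=-\frac12\theta\ln\theta$ of Ref. [6]. Put $K_c=\frac14\ln3$ and $\theta_c=1/\sqrt3$, and define

$$
V(s)=\operatorname{arccosh}\big(\cosh s+e^{2K}\sinh s\big),\tag{9}
$$

$$
S(E,K)=\frac{\sqrt2}{\pi}\int_0^E\frac{V'(s)\,ds}{\sqrt{E-s}},\qquad \bar S(E,K)=\frac1E\int_0^ES(E',K)\,dE'.\tag{10}
$$

**Theorem 2.** *(a) The positive stationary profiles of the string correspond one to one to the roots $E>0$ of $S(E,K)=\theta^{-1/2}$. Their height is $\theta V(E)$, and their free energy is*

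$$
\Delta F=\theta^{3/2}\int_0^E\big[S(E',K)-\theta^{-1/2}\big]\,dE' .\tag{11}
$$

*Every nonzero stationary profile with an interior node is unstable.*

*(b) For $0<\theta<\theta_c$ there are real analytic lines $\kappa_b<\kappa_t<\kappa_M$, which meet as $\theta\to\theta_c$. The last two are parametrized by $K>K_c$, with $\kappa=K\theta$ and*

$$
\theta=\big(\min_E\bar S\big)^{-2}\ \text{ on }\kappa_t,\qquad \theta=\big(\min_ES\big)^{-2}\ \text{ on }\kappa_M .\tag{12}
$$

*For $\theta_c\le\theta<1$, $\kappa_t=\kappa_b$. Table I lists all nodeless stationary profiles. In particular, there is exactly one tricritical point.*

*(c) As $\theta\to0$,*

$$
\kappa_t=\frac{3\pi^2}{128}+\frac{8}{27}\theta^2+o(\theta^2),\qquad\kappa_M=\frac{\pi^2}{32}-\frac23\theta^2+o(\theta^2).\tag{13}
$$

The constant terms in (13) were found in Ref. [6]. The positive $\theta^2$ term in $\kappa_t$ is the reentrance.

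| Region | Definition | Flat profile | Positive profiles |
|---|---|---|---|
| I | $\kappa>\kappa_b$ if $\theta\ge\theta_c$; $\kappa>\kappa_M$ if $\theta<\theta_c$ | equilibrium | none |
| II | $\kappa<\kappa_b$ | unstable | one: $B+$ (equilibrium) |
| IIIa | $\kappa_b<\kappa<\kappa_t$ | metastable | two: $B+$ (equilibrium), $B-$ |
| IIIb | $\kappa_t<\kappa<\kappa_M$ | equilibrium | two: $B+$ (metastable), $B-$ |

*Table I. Phases of the string, labeled as in Ref. [6]. Each positive profile has a mirror image. The profile $B-$ has exactly one unstable direction.*

## IV. The transition line of the membrane

### A. Cost of magnetizing the antiferromagnet

We use two known inequalities for ferromagnetic Ising spins $\tau_i$ on a finite graph. By Corollary 1.3 of Ref. [11], for arbitrary real site-dependent fields $g$,

$$
\langle\tau_i\tau_j\rangle_g-\langle\tau_i\rangle_g\langle\tau_j\rangle_g\le\langle\tau_i\tau_j\rangle_0 .\tag{14}
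$$

By Griffiths' inequality [14], $\langle\tau_i\tau_j\rangle_0\ge\tanh K$ if $i$ and $j$ are joined by a bond of strength $K$.

**Proposition 2.** *For $0\le K<K'$ and $0<|\mu|\le1$,*

$$
I(\mu,K')-I(\mu,K)\ge z\int_K^{K'}\psi(\mu,e^{-2\xi})\,d\xi,\qquad
\psi(\mu,\omega)=\frac{\mu^2}{\omega+\sqrt{\mu^2+\omega^2(1-\mu^2)}} .\tag{15}
$$

*Proof.* Work on a finite bipartite torus of $\mathcal L$, and let $P_n$ and $I_n$ be the corresponding functions (2). The torus is vertex transitive, so all spins have the same mean $\mu=\partial_hP_n$. Let $\rho(h)$ be the probability that the two spins of a given bond are parallel. A Legendre transform reverses the sign of parameter derivatives, and there are $z/2$ bonds per site. Thus

$$
\partial_KI_n(\mu,K)=-\partial_KP_n(h,K)=z\,\overline{\rho(h)-\rho(0)},\tag{16}
$$

where the bar denotes the average over bonds.

Reversing the spins of one sublattice produces a ferromagnet $\tau$ in a staggered field. The marginal law on the bond $ij$ has the form $\exp(J_h\tau_i\tau_j+\alpha_i\tau_i+\alpha_j\tau_j)$, up to normalization. Subtract $\alpha_i$ and $\alpha_j$ from the fields at $i$ and $j$. The marginal becomes proportional to $\exp(J_h\tau_i\tau_j)$, whose covariance is $\tanh J_h$. Hence (14) gives $J_h\le J_0$, and Griffiths' inequality gives $\omega:=e^{-2J_0}\le e^{-2K}$.

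In the original spins, the two parallel states have probabilities $(\rho\pm\mu)/2$, and each antiparallel state has probability $(1-\rho)/2$. Therefore

$$
\frac{\rho^2-\mu^2}{(1-\rho)^2}=e^{-4J_h}\ge\omega^2,\qquad\rho(0)=\frac\omega{1+\omega}.
$$

The function $\rho^2-\omega^2(1-\rho)^2$ increases on $[0,1]$. Solving the quadratic inequality gives

$$
\rho(h)-\rho(0)\ge\frac{\sqrt{\mu^2+\omega^2(1-\mu^2)}-\omega}{1-\omega^2}=\psi(\mu,\omega)\ge\psi(\mu,e^{-2K}),
$$

because $\psi$ decreases with $\omega$. Insert this in (16) and integrate at fixed $|\mu|<1$. Since $P_n\to P$ uniformly in $h$, we have $I_n\to I$, and (15) follows. The values $\mu=\pm1$ follow by continuity. ∎

In the Bethe approximation, and in the infinite chain, $J_h=K$ and (15) is an equality.

We shall use three consequences of (15). First, $\psi\ge\mu^2/2$, so

$$
I(\mu,K')\ge I(\mu,K)+\tfrac z2(K'-K)\mu^2 .\tag{17}
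$$

In particular, $P$ is nonincreasing in $K$. Next, integrate $\psi\ge\mu^2/(|\mu|+2\omega)$ from $K=0$. Using $|\mu|+2e^{-2\xi}\le e^{-2\xi}(2+|\mu|e^{2K})$ for $\xi\le K$, we get

$$
I(\mu,K)\ge\frac{b(K)\,\mu^2}{2+|\mu|e^{2K}},\qquad b(K)=1+\tfrac z2\big(e^{2K}-1\big).\tag{18}
$$

Performing the same integral exactly and using $|\mu|+2\le3$, we get

$$
I(\mu,K)\ge\frac{z|\mu|}2\ln\Big[1+\frac{|\mu|}3\big(e^{2K}-1\big)\Big].\tag{19}
$$

### B. There is a single line

Define

$$
\beta(K)=\inf_{0\ne|\mu|\le1}\frac{2\int I(\mu,K)}{\langle\mu,G\mu\rangle}.\tag{20}
$$

By (4), $\min\Phi<0$ if and only if $1/\theta>\beta(K)$. If $1/\theta<\beta(K)$, zero is the only minimizer.

We have $\beta(0)=1$, the infimum being approached by small multiples of the first Dirichlet eigenfunction $\varphi_1$. From (17) and $\langle\mu,G\mu\rangle\le\int\mu^2$,

$$
\beta(K')\ge\beta(K)+z(K'-K),\qquad K'>K.\tag{21}
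$$

For $\theta<1$ put $K_t(\theta)=\sup\{K:\beta(K)<1/\theta\}$ and $\kappa_t=\theta K_t$. By (21), $\beta(K)<1/\theta$ for $K<K_t$, and $\beta(K)>1/\theta$ for $K>K_t$. It also follows from (21) that $K_t\le(1/\theta-1)/z$, and that $K_t$ is a Lipschitz function of $1/\theta$ with constant $1/z$.

The condition $\min\Delta F<0$ is open in $\kappa$, because $P$ is continuous in $K$. Hence $\kappa_t>0$, and $\min\Delta F=0$ at $\kappa_t$. For $\theta\ge1$, the inequality $I(\mu,K)\ge I(\mu,0)>\mu^2/2$ shows that $\Phi[\mu]>0$ for all $\mu\ne0$. This proves Theorem 1(a).

### C. Continuous transition at high temperature

Appendix B provides $K_1>0$ such that, for $K\le K_1$, $\chi(K)$ exists and is continuous, and

$$
P(h,K)<\tfrac12\chi(K)h^2\qquad(h\ne0).\tag{22}
$$

If $\theta\ge\chi(K)$, this gives $\Delta F[u]>0$ for all $u\ne0$. If $\theta<\chi(K)$, then $\Delta F[\varepsilon\varphi_1]<0$ for small $\varepsilon$.

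Take $\theta_1=1/(1+zK_1)$. For $\theta_1<\theta<1$ we have $K_t<K_1$, and so $\theta=\chi(K_t)$. The flat profile is then the only minimizer at $\kappa_t$. As $\kappa\uparrow\kappa_t$, any limit of equilibrium profiles in the compact set $\mathcal C$ is a minimizer at $\kappa_t$. Hence $u\to0$ and $M\to0$, which proves Theorem 1(b).

### D. First order transition at low temperature

The condition $\kappa>\kappa_B(\theta)$ is equivalent to $\theta\, b(K)>1$. Fix $K_*$ with $\theta\, b(K_*)>1$. By (18), there are $\eta,\delta>0$ such that

$$
I(\mu,K_*)\ge\frac{\mu^2}{2(\theta-\eta)}\qquad\text{for }|\mu|\le\delta .
$$

By convexity, $I(\mu,K_*)\ge\delta|\mu|/[2(\theta-\eta)]$ for $|\mu|\ge\delta$. Taking the Legendre transform gives $P(h,K_*)\le(\theta-\eta)h^2/2$ for small $h$.

Choose $q>2$ such that $H_0^1\subset L^q$. Since $P\le|h|$ and $P$ is nonincreasing in $K$,

$$
P(h,K)\le\tfrac12(\theta-\eta)h^2+C_1|h|^q\qquad\text{for all }h\text{ and all }K\ge K_* .
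$$

With $v=u/\theta$, the Sobolev inequality yields

$$
\Delta F[u]\ge\theta\big(\eta D[v]-C_2D[v]^{q/2}\big).\tag{23}
$$

Thus zero is a strict local minimizer. Moreover, there is $D_0>0$ such that every $u\ne0$ with $\Delta F[u]\le0$ satisfies $D[u]\ge D_0$. The constant $D_0$ can be chosen uniformly for $K\ge K_*$ and for nearby temperatures.

Suppose now that $\kappa_B<\kappa_t$, and take $K_*<K_t$. Near the transition point, every buckled equilibrium profile satisfies

$$
D_0\le D[u]=\tfrac12\langle\mu,G\mu\rangle\le M/2 .
$$

So $M$ stays away from zero on the buckled side. By compactness of $\mathcal C$, these profiles accumulate at a nonzero minimizer at $\kappa_t$, which coexists with the flat one.

It remains to show that (7) implies $\kappa_B<\kappa_t$. We need a lower bound on $P$.

- In $Z_\Lambda(0,K)$, replace each bond weight outside a spanning tree by its maximum $e^K$. This bounds the zero-field pressure by $zK/2+s_0(K)$, where $s_0(K)=\ln(1+e^{-2K})$.
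- In $Z_\Lambda(h,K)$, keep only the configurations in which one sublattice is entirely $+1$. The other spins are then independent in the field $h-zK$. The pressure is therefore at least $\frac h2+\frac12\ln[2\cosh(h-zK)]$.

Subtracting these two estimates, with $x_+=\max(x,0)$,

$$
P(h,K)\ge(h-zK)_++\tfrac12\ln\big(1+e^{-2|h-zK|}\big)-s_0(K).\tag{24}
$$

It follows that $I(1,K)\le zK+s_0(K)$. By convexity, $I(\mu,K)\le|\mu|[zK+s_0(K)]$. By (4) and (5), $\min\Phi<0$ whenever $z\kappa+\theta s_0(K)<\gamma$. At $\kappa=\kappa_B$ this is (7). It holds for small $\theta$ because $\kappa_B\to0$.

For a disc, let $\mu$ be the indicator function of the concentric disc of relative radius $a$. Solving the radial Poisson equation gives the value $j^2a^2(1-4\ln a)/16$ for the quotient in (5), where $j=2.4048\ldots$ is the first zero of the Bessel function of order zero. The choice $a=e^{-1/4}$ gives

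$$
\gamma\ge j^2e^{-1/2}/8>0.4384 .
$$

For $z=3$, condition (7) reads $3K+s_0(K)<\gamma\, b(K)$, where $b(K)=1/\theta$. At $\theta=1/5$ we have $e^{2K}=11/3$. The left side is then below $2.191$ and the right side is above $2.192$. For larger $K$, the left side has slope below $3$, while the right side has slope $3\gamma e^{2K}>3$. This completes the proof of Theorem 1(c).

## V. Global bifurcation diagram of the string

### A. Reduction to a quadrature

Put $c=e^{2K}$. The largest eigenvalue of the transfer matrix gives

$$
e^{P(h,K)}=\frac{\cosh h+\sqrt{c^2+\sinh^2h}}{1+c},\qquad g(h):=\partial_hP=\frac{\sinh h}{\sqrt{c^2+\sinh^2h}} .
$$

The first identity is equivalent to $\cosh h=\cosh P+c\sinh P$. Thus $V$ in (9) is the inverse of $P$ on $h\ge0$. With $r=\tanh K$,

$$
V'(s)=\frac{1+re^{-2s}}{\sqrt{(1-e^{-2s})(1-r^2e^{-2s})}} .\tag{25}
$$

The Euler–Lagrange equation for $v=u/\theta$ is $\theta v''/\pi^2+g(v)=0$, with $v(0)=v(1)=0$. Let $y(t)$ solve

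$$
y''+g(y)=0,\qquad y(0)=a>0,\qquad y'(0)=0,
$$

and let $\ell(a)$ be its first positive zero. The positive profiles are $v(x)=y\big(\pi(x-\tfrac12)/\sqrt\theta\big)$, subject to $\ell(a)=\pi/(2\sqrt\theta)$. Conservation of $y'^2/2+P(y)=E$, where $E=P(a)$, gives

$$
\ell(a)=\int_0^{V(E)}\frac{dy}{\sqrt{2[E-P(y)]}}=\frac\pi2S(E,K).
$$

So the boundary condition is $S=\theta^{-1/2}$. The same conservation law gives

$$
\frac{\Delta F}\theta=\frac{2\sqrt\theta}\pi\int_0^{V(E)}\sqrt{2[E-P(y)]}\,dy-E .
$$

The last integral vanishes at $E=0$, and its derivative with respect to $E$ is $\ell$. This proves (11).

Substitute $s=E\sin^2\phi$ in (10). Since $\sqrt s\,V'(s)$ is analytic for $s\ge0$, $S$ is analytic in $(E,K)$ for $E\ge0$. Equation (25) then gives

$$
S=e^K\Big[1+\frac{3-c^2}{8c}E+O(E^2)\Big],\qquad S\ge\frac{2\sqrt{2E}}\pi,\qquad\partial_KS>0 .\tag{26}
$$

### B. There is at most one fold

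The argument of this subsection follows the method of Ref. [13].

**Lemma.** *If $\ell'(a)=0$, then $c^2>3$ and $\ell''(a)>0$.*

*Proof.* Let $\mathcal M=d^2/dt^2+g'(y)$. The function $w=\partial_ay$ satisfies $\mathcal Mw=0$, with $w(0)=1$ and $w'(0)=0$. Also $\mathcal My'=0$, so the Wronskian $w'y'-wy''$ is the constant $g(a)>0$. Consequently, $R=w/|y'|$ decreases strictly on $(0,\ell]$, starting from $+\infty$. Differentiating $y(\ell(a);a)=0$ gives

$$
R(\ell)=\ell'(a).\tag{27}
$$

Assume $\ell'(a)=0$. Then $w>0$ on $[0,\ell)$, $w(\ell)=0$ and $w'(\ell)<0$. The function $y''=-g(y)$ vanishes at $\ell$, has zero slope at $0$, and satisfies $\mathcal My''=-g''(y)y'^2$. Multiplying by $w$ and integrating by parts gives

$$
\int_0^\ell g''(y)\,y'^2w\,dt=0 .\tag{28}
$$

Now

$$
g''(h)=\frac{c^2\sinh h\,(c^2-3-2\sinh^2h)}{(c^2+\sinh^2h)^{5/2}} .
$$

By (28), $g''(y)$ must change sign. Hence $c^2>3$, and there is $t_1$ such that $g''(y)<0$ on $(0,t_1)$ and $g''(y)>0$ on $(t_1,\ell)$. Using (28) and the monotonicity of $R$,

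$$
\int_0^\ell g''(y)w^3\,dt=\int_0^\ell g''(y)\,y'^2w\,\big[R^2-R(t_1)^2\big]dt<0 .
$$

Finally, $Y=\partial_a^2y$ satisfies $\mathcal MY=-g''(y)w^2$, with $Y(0)=Y'(0)=0$. Multiplying by $w$ and integrating by parts gives

$$
|w'(\ell)|\,Y(\ell)=-\int_0^\ell g''(y)w^3\,dt>0 .
$$

Differentiating $y(\ell(a);a)=0$ twice gives $\ell''=Y(\ell)/|y'(\ell)|>0$. ∎

The lemma and (26) determine the shape of $S$:

- For $K\le K_c$, $S$ increases strictly from $e^K$ to infinity.
- For $K>K_c$, $S$ decreases from $e^K$ to a unique nondegenerate minimum, and then increases to infinity.

### C. Stability and transition lines

Up to a positive factor, the second variation of $\Delta F$ is the operator $-\mathcal M$ on $(-\ell,\ell)$ with Dirichlet conditions. We apply the Jacobi criterion [15].

If $\ell'>0$, then $w>0$ on $[-\ell,\ell]$ by (27), and the profile is stable. This is $B+$. If $\ell'<0$, then $w$ has two interior zeros, and the profile is unstable. This is $B-$. It has only one unstable direction, by Sturm's theorem, because $y'$ has only one zero in $[-\ell,\ell]$.

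A profile with an interior node has at least two interior extrema. These are zeros of $v'$, which solves the linearized equation, so the profile is unstable. This completes the proof of Theorem 2(a). The flat profile is linearly stable for $\theta^{-1/2}<e^K$, that is, for $\kappa>\kappa_b$, and unstable for $\kappa<\kappa_b$.

Let $K>K_c$. We have $\partial_E\bar S=(S-\bar S)/E$, which is negative up to and including the minimum of $S$. At any later zero of $\partial_E\bar S$, we have $\partial_E^2\bar S=\partial_ES/E>0$. Since $\bar S\to\infty$, it has a unique critical point, which is a nondegenerate minimum. Moreover,

$$
3^{1/4}<\min_ES<\min_E\bar S<e^K .\tag{29}
$$

The first inequality follows from $\partial_KS>0$ and $S(E,K_c)\ge3^{1/4}$.

By the implicit function theorem, both minima are analytic in $K$. Their derivatives are positive, by (26). They tend to $3^{1/4}$ as $K\downarrow K_c$, by (29), and to infinity as $K\to\infty$, by Sec. VI B. Each relation in (12) can therefore be inverted analytically for $0<\theta<\theta_c$. Equation (29) then gives $\kappa_b<\kappa_t<\kappa_M$, and the three lines meet at $\theta_c$.

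We can now count the roots of $S=\theta^{-1/2}$. If $\kappa<\kappa_b$, then $S(0,K)<\theta^{-1/2}$. There is exactly one root, and it lies on the increasing branch. If $\theta\ge\theta_c$ and $\kappa\ge\kappa_b$, there is no root, by the monotonicity of $S$ for $K\le K_c$ and by (29) for $K>K_c$. If $\theta<\theta_c$, there are two roots for $\kappa_b<\kappa<\kappa_M$, and none for $\kappa>\kappa_M$.

When there are two roots, the integral in (11), as a function of its upper limit, has a positive local maximum at $B-$ and a local minimum at $B+$. The latter is negative exactly when $\min\bar S<\theta^{-1/2}$, that is, when $\kappa<\kappa_t$. Coexistence is thus given by an equal-area rule for $S$. Since equilibrium profiles have no nodes, Table I and Theorem 2(b) follow.

## VI. Low temperature behavior

### A. Reentrance for membranes

*Lower bound in (8).* We first show that the supremum (5) is attained. It suffices to consider $0\le\mu\le1$. With $q>2$ as above and $1/q+1/q'=1$, the Sobolev inequality gives

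$$
\langle\mu,G\mu\rangle\le C_3\Big(\int\mu\Big)^{2/q'} .
$$

As $2/q'>1$, the integral $\int\mu$ stays away from zero along a maximizing sequence. Since $G$ is compact, a weak limit $\mu_0$ of this sequence is a maximizer.

Let $u_0=G\mu_0$. Then $D[u_0]=\frac12\langle\mu_0,u_0\rangle=\gamma\int\mu_0$, and therefore

$$
\int(u_0-\gamma)_+\ge\int\mu_0(u_0-\gamma)=D[u_0]>0 .\tag{30}
$$

Consider the band $\mathcal B=\{\gamma<u_0<\gamma+\theta\}$ and the function $\varphi=\min\{(u_0-\gamma)_+,\theta\}\in H_0^1$. By (30), $\int\varphi\ge C_4\theta$ for small $\theta$, with $C_4>0$. Also,

$$
\int|\nabla\varphi|^2=\int\nabla u_0\cdot\nabla\varphi=\lambda_1\int\mu_0\varphi\le\lambda_1\theta .
$$

The gradient of $\varphi$ vanishes almost everywhere outside $\mathcal B$. The $L^1$ Poincaré inequality and the Cauchy–Schwarz inequality then give

$$
C_4\theta\le C_5\int|\nabla\varphi|\le C_5\,(\lambda_1\theta\,|\mathcal B|)^{1/2}.
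$$

Hence $|\mathcal B|\ge C_6\theta$, with $C_6>0$.

Take $z\kappa=\gamma+\varepsilon\theta^2$, with $0<\varepsilon\le1$. On $\mathcal B$ we have $|u_0/\theta-zK|\le1$. Equations (24) and (30) give

$$
\Delta F[u_0]\le\varepsilon\theta^2-\tfrac12C_6\ln(1+e^{-2})\,\theta^2+\theta e^{-2\kappa_0/\theta}.
$$

For a sufficiently small fixed $\varepsilon$, this is negative for all small $\theta$. Thus $\kappa_t>\kappa_0+\varepsilon\theta^2/z$.

*Upper bound in (8).* Let $0<\delta\le1$. The logarithm in (19) is concave and increasing in $|\mu|$, and it vanishes at $\mu=0$. At $|\mu|=\delta$ it is at least $2K-\ln(3/\delta)$. Hence

$$
I(\mu,K)\ge z\Big(K-\tfrac12\ln\frac3\delta\Big)H(\mu),\qquad H(\mu)=\min\{|\mu|,\mu^2/\delta\}.
$$

Write $\mu=\mu_1+\mu_2$, where $\mu_1$ is the part of $\mu$ on which $|\mu|>\delta$. The triangle inequality for the form $G$, followed by (5) and the Cauchy–Schwarz inequality, gives

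$$
\langle\mu,G\mu\rangle^{1/2}\le\Big(2\gamma\int|\mu_1|\Big)^{1/2}+\Big(\int\mu_2^2\Big)^{1/2}\le\Big[(2\gamma+\delta)\int H(\mu)\Big]^{1/2}.
$$

Therefore

$$
\beta(K)\ge\frac{z\,[2K-\ln(3/\delta)]}{2\gamma+\delta}.
$$

For $\kappa<\kappa_t$ we have $\beta(K)<1/\theta$. Choosing $\delta=\theta$ gives the upper bound in (8), and completes the proof of Theorem 1.

### B. Exact coefficients for the string

Let $\nu=V'-1$. By (25), $\nu$ is positive and increases to $2/(e^{2s}-1)$ as $K\to\infty$. Equation (9) and monotone convergence give

$$
L:=\int_0^\infty\nu\,ds=\ln(1+e^{2K}),\qquad\nu_1:=\int_0^\infty s\,\nu\,ds\longrightarrow\frac{\pi^2}{12}.
$$

Integrating (10) gives $E\bar S=\frac{2\sqrt2}\pi\int_0^EV'(s)\sqrt{E-s}\,ds$. In this integral and in that for $S$, the term $1$ of $V'=1+\nu$ is integrated exactly. In the term $\nu$, we expand the square root to first order in $s/E$ for $s\le E/2$. The second moment of $\nu$ is bounded uniformly in $K$, and the range $s>E/2$ contributes an exponentially small amount. Thus, uniformly in $K$ for $E\ge1$,

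$$
\frac{\pi S}{\sqrt2}=2E^{1/2}+LE^{-1/2}+\frac{\nu_1}2E^{-3/2}+O(E^{-5/2}),
$$

$$
\frac{\pi\bar S}{\sqrt2}=\frac43E^{1/2}+2LE^{-1/2}-\nu_1E^{-3/2}+O(E^{-5/2}).
$$

The sums of the first two terms have nondegenerate minima at $E=L/2$ and $E=3L/2$, respectively. The remaining terms are of relative order $L^{-2}$ there. For large $L$, the exact functions therefore have local minima at these points, up to a relative error $o(1)$. By Sec. V, these are their only critical points. Evaluating the expansions gives

$$
(\min S)^2=\frac{16L}{\pi^2}\Big[1+\frac{\nu_1}{L^2}+o(L^{-2})\Big],\qquad
(\min\bar S)^2=\frac{64L}{3\pi^2}\Big[1-\frac{\nu_1}{3L^2}+o(L^{-2})\Big].
$$

Since $L=2K+O(e^{-2K})$, Eq. (12) yields

$$
\kappa_M=\frac{\pi^2}{32}\Big[1-\frac{\pi^2}{48K^2}+o(K^{-2})\Big],\qquad
\kappa_t=\frac{3\pi^2}{128}\Big[1+\frac{\pi^2}{144K^2}+o(K^{-2})\Big].
$$

Substituting $K=\kappa/\theta$ gives (13), and completes the proof of Theorem 2.

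## VII. Conclusions

For the string, the phase diagram of Ref. [6] is now proved in the whole parameter plane, and one function $S(E,K)$ determines all its lines. For membranes, including the honeycomb model of graphene, we have proved its main features without solving the Ising model in a field. There is one transition line, continuous at high temperature and of first order at low temperature. In the latter range the flat state is metastable at least for $\kappa_B<\kappa<\kappa_t$.

The model also has a second route to buckling on heating, besides the decay of a metastable state proposed in Refs. [5,6]. A buckled sample contains a band, of volume at least proportional to $\theta$, where the local field is within $\theta$ of the value $z\kappa$ at which the spins saturate. The spins in this band carry an entropy of order one each, whereas the flat antiferromagnetic state has exponentially small entropy. Heating therefore favors the buckled state. The effect comes from the spatial variation of the profile, and it occurs for every sample shape.

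Some questions remain open. For $d\ge2$, we have not determined the order of the transition between the ranges of Theorem 1(b) and 1(c). Nor have we proved that the buckled profile is unique up to sign. Even for the string, we have not shown that $\kappa_t(\theta)$ has only one maximum.

## Appendix A: Proof of Proposition 1

The argument is of Lebowitz–Penrose type [16]. We identify lattice functions with functions that are constant on the Voronoi cells of $\mathcal L/N$, and normalized lattice sums with integrals. The mismatch near $\partial\Omega$ has vanishing volume.

The operators $G_N=a_NA_N^{-1}$ converge to $G$ in operator norm on $L^2$. This is the usual convergence of the finite difference Dirichlet problem [17]. Indeed, on smooth test functions $N^2A_N$ converges to a multiple of $-\Delta$. Solutions with data bounded in $L^2$ have bounded discrete energy, so they are precompact in $L^2$, with limits in $H_0^1$. Weakly convergent data thus give strongly convergent solutions. This implies norm convergence, and also convergence of the lowest eigenvalue.

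Given $\sigma$, the displacements are Gaussian, with mean $G_N\sigma$ and covariance $\theta G_N$. Since $G$ is compact, $|\Lambda|^{-1}\operatorname{tr}G_N\to0$. Hence $u-G\sigma\to0$ in $L^2$, in probability.

Let $\mathbb E_K$ be the expectation for the antiferromagnet in zero field. Integrating out the displacements and momenta tilts this measure by the factor

$$
W(\sigma)=\exp\Big\{\frac{|\Lambda|}{2\theta}\big[\langle\sigma,G\sigma\rangle+o(1)\big]\Big\},
$$

where $o(1)$ is uniform in $\sigma$. The partition function, divided by that of the uncoupled system, is $\mathbb E_KW$. For each fixed $u\in H_0^1$,

$$
\frac1{|\Lambda|}\ln\mathbb E_K\,e^{|\Lambda|\langle u,\sigma\rangle/\theta}\longrightarrow\int P(u/\theta,K).\tag{A1}
$$

For step functions, (A1) follows by removing the bonds between the steps, which is a surface effect. It extends to all $u$ because both sides are Lipschitz in the $L^1$ norm. We also have the identity

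$$
\tfrac12\langle\sigma,G\sigma\rangle=\langle u,\sigma\rangle-D[u]+D[G\sigma-u].\tag{A2}
$$

Dropping the last term of (A2), and taking $u$ to be a minimizer, gives

$$
\liminf|\Lambda|^{-1}\ln\mathbb E_KW\ge-\min\Delta F/\theta .
$$

Conversely, let $\mathcal A$ be a nonempty closed subset of the compact set $\mathcal C$. Cover it by finitely many sets $\{u:D[u-u_n]<\delta\}$, with centers $u_n\in\mathcal A$. Apply (A2) and (A1) on each of them, and let $\delta\to0$. This gives

$$
\limsup|\Lambda|^{-1}\ln\mathbb E_K\big[W\,\mathbf 1_{\{G\sigma\in\mathcal A\}}\big]\le-\min_{\mathcal A}\Delta F/\theta .
$$

The choice $\mathcal A=\mathcal C$ gives the limit of the free energy. Next let $\mathcal A$ consist of the points of $\mathcal C$ at $L^2$ distance at least $\varepsilon$ from all minimizers. Then $\min_{\mathcal A}\Delta F>\min\Delta F$, so the event $G\sigma\in\mathcal A$ has exponentially small probability. ∎

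## Appendix B: Weak coupling

Let $t=\tanh h$, and let $\mathbb E_t$ be the product average with single-site weights $(1\pm t)/2$. Then

$$
Z_\Lambda=(2\cosh h)^{|\Lambda|}\;\mathbb E_t\prod_{\langle ij\rangle}\big[1+(e^{-K\sigma_i\sigma_j}-1)\big].
$$

Expand the product and group the bonds into connected sets. The result is a gas of vertex-disjoint polymers, whose activities are even polynomials in $t$. For complex $|t|\le2$, the absolute values of the weights at a site sum to at most 3. A polymer with $n$ bonds therefore has activity at most $[9(e^K-1)]^n$ in modulus.

The number of polymers with $n$ bonds through a site grows at most exponentially in $n$. For small $K$, the cluster expansion thus converges uniformly in $|t|\le2$ [18]. The pressure is $\ln(2\cosh h)+Q(t,K)$. Here $Q$ is even and analytic in $|t|<2$, continuous in $K$, and uniformly $O(K)$. It follows that

$$
\partial_h^2P=(1-t^2)\big\{1+\partial_t[(1-t^2)\,\partial_tQ]\big\}.
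$$

By Cauchy's estimates, this even function of $t$ differs from $1-t^2$ by $O(K)$ in $C^2[-1,1]$. For $K$ below some $K_1>0$ it is strictly concave, so its only maximum is at $t=0$. Hence $\partial_h^2P(h,K)<\chi(K)$ for $h\ne0$, and $\chi$ is continuous. Integrating twice gives (22).
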